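\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\Prob{\mathop{\rm Prob}}
\def\Re{\mathop{\rm Re}}
\def\Lmax{\Lambda_{\max}}
\def\proof{\noindent{\em Proof.} }
\def\qed{\hfill$\square$\medskip}

\begin{document}
\title{Exact Lyapunov tail probabilities for intermittent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor tending to one, the probability that the finite time Lyapunov exponent of a Pomeau-Manneville map exceeds a given threshold. One formula covers every intermittency exponent, finite and infinite invariant measures, and maps without a Markov partition. It is uniform in the threshold, from the edge of the typical fluctuations up to deviations of order one. For infinite measures and sufficiently regular maps, we show that the Mittag-Leffler tail has the wrong exponential rate at fixed thresholds, and we find the exact window of thresholds in which it is accurate.
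\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

For uniformly expanding maps, the statistics of time averages is understood at every scale. Typical fluctuations are Gaussian, large ones are exponentially rare, and a spectral gap of the transfer operator connects the two regimes. Maps of the Pomeau-Manneville (PM) type \cite{PM}, with $f(x)\approx x+ax^z$ near an indifferent fixed point, have no such gap. Their orbits alternate chaotic bursts with long laminar phases. For $1<z<2$ they have a finite invariant measure, a positive Lyapunov exponent $\Lambda_\infty$, and power law mixing rates. For $z\ge2$ the measure is infinite and $\Lambda_\infty=0$. A natural probe of both regimes is the finite time Lyapunov exponent, together with its tail probability for a random initial condition:
\begin{equation}
\Lambda_t=\frac{S_t}{t},\qquad S_t(x)=\sum_{k=0}^{t-1}\ln|f'(f^k(x))|,\qquad M_t(\Lambda)=\Prob(\Lambda_t>\Lambda).
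\end{equation}

Pires, Saa, and Venegeroles \cite{PSV} studied $M_t$ in connection with a conjecture of Artuso and Manchein \cite{AM} on Lyapunov statistics and mixing rates. With $\alpha=1/(z-1)$, they make three claims about a fixed threshold.
\begin{enumerate}
\item For $1<z<2$, $M_t\sim e^{-\Omega_0t}/\sqrt{4\pi\Omega_0t}$, where $\Omega_0$ is the value of a rate function.
\item For $z>2$, $M_t\sim e^{-Bt}/\sqrt{2\pi\alpha Bt}$, where $B$ is read from the Mittag-Leffler law.
\item Since the two expressions have the same form, the decay of $M_t$ says little about the regime of the map.
\end{enumerate}
The first claim assumes a quadratic rate function. The second applies the Aaronson-Darling-Kac (ADK) theorem \cite{Aaronson}, which concerns thresholds of order $t^{\alpha-1}$, to thresholds of order one. Artuso and Manchein replied \cite{Comment} that their conjecture is about the lower tail, which does decay as a power law \cite{Melbourne,PS}. This leaves open what the upper tail is.

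The rigorous results on the upper tail that we know of have logarithmic accuracy. They are the exponential bounds of Ref.~\cite{PS} and large deviation principles such as those of Refs.~\cite{Chung,CT}. The singularity of the pressure, which governs the rate function near $\Lambda_\infty$, is studied in Refs.~\cite{PrS,Sarig06,BTT} and most recently by Arima and Jaerisch \cite{AJ}. These works do not give the probability itself when the threshold depends on $t$. Sharp estimates beyond the ADK theorem have been obtained by Sera \cite{Sera} for the opposite, lower tail of occupation times.

Here we prove that
\begin{equation}
\label{main}
M_t(\Lambda)\sim\kappa(\Lambda)\,\frac{e^{-tI(\Lambda)}}{\sqrt{2\pi\gamma\,tI(\Lambda)}},\qquad \gamma=\min(\alpha,2),
\end{equation}
for every $z>1$, uniformly in the threshold, as soon as $tI(\Lambda)\to\infty$. The rate $I$ is the Legendre transform of the pressure, and the amplitude $\kappa$ tends to $1$ as $\Lambda\downarrow\Lambda_\infty$. We then show that the formula in claim 2 is accurate only in a shrinking window of thresholds, and we determine this window.

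At a fixed threshold, Eq.~(\ref{main}) is of the Bahadur-Rao type \cite{BR}, and we use the usual spectral method there \cite{Broise}. The main new point is the uniformity as $\Lambda\downarrow\Lambda_\infty$, where the spectral gap closes. For sums of independent nonnegative variables, the analogous uniform result is due to Jain and Pruitt \cite{JP}. We replace independence by the renewal operators of Refs.~\cite{Sarig02,MT}, and we invert a Laplace transform in $t$ and $S_t$ jointly, using that $S_t$ increases with $t$. Double transforms are used for heavy-tailed deviations in Ref.~\cite{CP}.

\section{Lyapunov Statistics}
\label{sec2}

We consider maps $f:[0,1]\to[0,1]$ with the following properties.
\begin{enumerate}
\item[(i)] There are finitely many branches, and $f$ extends to a $C^1$ function on the closure of each. A nonempty set $E$ of endpoints of branches consists of fixed points with slope $1$; a two-sided point is counted once for each side. Everywhere else the extensions are $C^2$, with $|f'|>1$.
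\item[(ii)] There is $z>1$ such that $|f''(x)|\sim a_ez(z-1)|x-e|^{z-2}$ at each $e\in E$, with $a_e>0$.
\item[(iii)] Every interval has an iterate that covers $[0,1]$, up to finitely many points.
\end{enumerate}
For $z\ge2$ these are AFN maps \cite{RZ}. No Markov property is assumed. We write $\phi=\ln|f'|$, and $d\mu=\omega\,dx$ for the absolutely continuous invariant measure. The initial condition has a probability density $h$. It can be any density of bounded variation or, if $\alpha>1$, the normalized invariant density.

Define $Z_t(\zeta)=\int e^{\zeta S_t}h\,dx$, $\Lmax=\lim t^{-1}\,{\rm ess\,sup}\,S_t$, and
\begin{equation}
P(\theta)=\limsup_{t\to\infty}\frac1t\ln\int_0^1e^{\theta S_t}dx,\qquad
I(\Lambda)=\sup_{\theta\ge0}\,[\theta\Lambda-P(\theta)].
\end{equation}
The pressure $P$ is convex and nondecreasing, with slope at most $\Lmax$. Let $\theta_*\le\infty$ be the supremum of the $\theta>0$ for which $P(\theta)>(\theta-1)\Lmax$.

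\begin{theorem}
\label{thm1}
Assume (i)--(iii).

(a) One has $\theta_*>1$. On $(0,\theta_*)$ the pressure is analytic, $P''>0$, $P'(0+)=\Lambda_\infty$, and $K(\theta)=\lim_te^{-tP(\theta)}Z_t(\theta)$ exists and is positive. Put $\Lambda_*=P'(\theta_*-)$ and, for $\Lambda=P'(\theta)\in(\Lambda_\infty,\Lambda_*)$,
\begin{equation}
\kappa(\Lambda)=\frac{K(\theta)}{\theta}\sqrt{\frac{\gamma I(\Lambda)}{P''(\theta)}}.
\end{equation}
Then $\kappa(\Lambda)\to1$ as $\Lambda\downarrow\Lambda_\infty$.

(b) For each $\Lambda_1<\Lambda_*$, the ratio of the two sides of Eq.~(\ref{main}) tends to $1$ as $tI(\Lambda)\to\infty$, uniformly in $\Lambda\in(\Lambda_\infty,\Lambda_1]$.

(c) If every branch is onto, then $\Lambda_*=\Lmax$.
\end{theorem}

It is enough to prove (b) along sequences with $\theta\to0$ or $\theta\to\theta_0\in(0,\theta_*)$. These cases occupy Secs.~\ref{near} and \ref{far}. Part (c) is proved in Sec.~\ref{sec3}. The letters $C$ and $c$ denote positive constants that may change from line to line.

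\subsection{Laminar phases}

For each $e\in E$ take a one-sided neighborhood $U_e$. We take it so small that $f'$ is monotone on it, and that the intervals $f(U_e)$ are disjoint and lie in the corresponding branches. Let $Y$ be the complement of $\bigcup U_e$, and define on the whole interval
\begin{equation}
\tau(x)=\min\{n\ge1:f^n(x)\in Y\},\qquad F=f^\tau,\qquad \sigma=\ln|F'|.
\end{equation}
If $s_{e,n}$ is the length of $U_e\cap\{\tau>n\}$, then (ii) gives
\begin{equation}
\label{sn}
s_{e,n-1}-s_{e,n}\sim a_es_{e,n}^z,\qquad s_{e,n}\sim(a_en/\alpha)^{-\alpha}.
\end{equation}
Hence the branches $J$ of $F$ have length $\asymp\tau^{-1-\alpha}$, boundedly many of them share a value of $\tau$, and they have finitely many different images. Also $\inf|F'|>1$. The intervals $J,\dots,f^{\tau-1}(J)$ are disjoint, so the variation of $\sigma$ on $J$ is at most the total variation of $\phi$, which is finite. Using $S_k=\sigma-\sigma\circ f^k$ for $k<\tau$, we get
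\begin{equation}
\label{sigma}
\sigma=(1+\alpha)\ln\tau+O(1),\qquad 0\le S_k\le\min\{\sigma,\,(1+\alpha)\ln(k+1)+C\}\quad(k<\tau).
\end{equation}

Let $BV$ be the space of functions of bounded variation, identified when they differ on a countable set. Write $\|v\|_J=\sup_J|v|+{\rm var}_Jv$ and $\|v\|=\|v\|_{[0,1]}$. The operator $Lv(x)=\sum_{F(y)=x}v(y)/|F'(y)|$ satisfies
\begin{equation}
\label{branch}
\|L(1_Jv)\|\le C\tau_J^{-1-\alpha}\|v\|_J.
\end{equation}
The weight $1/|F'|$, set to zero at the endpoints of the branches, has bounded variation and supremum less than $1$. By Rychlik's theorem \cite{Rychlik}, $L$ is then quasi-compact on $BV$ and has a nonnegative fixed point.

Any nonzero fixed point $v\ge0$ extends to an $f$-invariant density. This density is bounded below on some interval and so, by (iii), everywhere. If $v_1$ is another real fixed point, then $v_1-v\inf_Y(v_1/v)$ is a nonnegative fixed point with infimum $0$ on $Y$, so it vanishes. Thus $1$ is a simple eigenvalue, with eigenfunction $\omega1_Y$, and $\inf_Y\omega>0$. We normalize $\mu(Y)=1$. Kac's formulas give
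\begin{equation}
\bar\sigma:=\int_Y\sigma\,d\mu=\int\phi\,d\mu,\qquad \Lambda_\infty=\bar\sigma\Big/\int_Y\tau\,d\mu.
\end{equation}

For large $n$, the set $Y\cap\{\tau>n\}$ consists of a fixed number of intervals, and this number is nonzero by (iii). Each of them ends at a preimage of some $e$ and is mapped onto an interval of length $s_{e,n-1}$. Since $\omega$ has positive one-sided limits on $Y$,
\begin{equation}
\label{tail}
\mu(Y\cap\{\tau>n\})\sim c_\tau n^{-\alpha},\qquad c_\tau>0.
\end{equation}

Finally, our initial densities satisfy $\|h\|_J\le C\tau_J^\rho$ for some $\rho\in[0,\alpha)$. For $h\in BV$ take $\rho=0$. For the invariant density take $\rho=1$. Indeed, on $U_e\cap\{\tau=n\}$ the function $\omega$ is the sum of the push-forwards of $\omega1_J$ over branches $J\subset Y$ with $\tau_J>n$, and these have norms $O((n/\tau_J)^{1+\alpha})$.

\subsection{The generating function}

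Fix $\zeta_1>0$ with $(1+\alpha)\zeta_1<\alpha-\rho$ and, if $\alpha>2$, also $(1+\alpha)\zeta_1<\alpha-2$. For $|\zeta|<\zeta_1$ and $\Re p\ge0$ put $L_{\zeta,p}v=L(e^{\zeta\sigma-p\tau}v)$. By Eqs.~(\ref{sigma}) and (\ref{branch}) this family is norm continuous, analytic in $\zeta$, and jointly analytic for $\Re p>0$. Moreover,
\begin{equation}
\|L_{\zeta,p}-L\|\le C(|\zeta|+\epsilon(p)),\qquad \epsilon(p)=\sum_{n\ge1}n^{-1-\alpha}\min(1,|p|n).
\end{equation}
Near $(0,0)$ the eigenvalue $1$ therefore continues to a simple eigenvalue $\chi(\zeta,p)$, with spectral projection $\Pi_{\zeta,p}$. Its eigenfunction, normalized to have integral $1$, is $v_{\zeta,p}=\omega1_Y+O(|\zeta|+\epsilon(p))$. Integrating the eigenvalue equation gives $\chi-1=\int(e^{\zeta\sigma-p\tau}-1)v_{\zeta,p}\,dx$. Hence
\begin{equation}
\chi(\zeta,p)-1=\bar\sigma\zeta-\Phi(p)-\zeta\Psi(p)+O\big((|\zeta|+\epsilon(p))^2\big),
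\end{equation}
where
\begin{equation}
\Phi(p)=\int_Y(1-e^{-p\tau})\,d\mu,\qquad \Psi(p)=\int_Y\sigma\,(1-e^{-p\tau})\,d\mu.
\end{equation}
By Rouch\'e's theorem, for small $p$ the equation $\chi=1$ has exactly one root $\zeta=\Theta(p)$ in a fixed small disc. The root is analytic for $\Re p>0$, real for real $p$, and $O(\epsilon(p))$. Thus
\begin{equation}
\label{Theta}
\bar\sigma\Theta(p)=\Phi(p)+\Theta(p)\Psi(p)+O(\epsilon(p)^2),
\end{equation}
and $1-\chi=(\Theta(p)-\zeta)\,d(\zeta,p)$, with $d$ analytic and $d\to\bar\sigma$ at $(0,0)$.

\begin{lemma}
\label{lem1}
For small $p>0$ the function $\Theta$ is increasing and $\Theta''<0$. As $p\downarrow0$, locally uniformly in $\Re q>0$,
\begin{equation}
\label{RV}
\frac{\Theta(pq)}{\Theta(p)}\to q^{\min(\alpha,1)},\qquad \frac{\Theta''(pq)}{\Theta''(p)}\to q^{\gamma-2}.
\end{equation}
Also $\bar\sigma\Theta(pq)\sim\Phi(pq)$, $\Theta(p)\asymp\epsilon(p)$, $\Theta'(0+)=1/\Lambda_\infty$, and
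\begin{equation}
\label{Legendre}
\Theta(p)-p\Theta'(p)\sim p^2|\Theta''(p)|/\gamma.
\end{equation}
\end{lemma}

\proof
By Eq.~(\ref{tail}) and Karamata's theorems \cite{BGT}, $\Phi(p)\asymp\epsilon(p)$ is regularly varying with index $\min(\alpha,1)$, and
\begin{equation}
\label{Phi2}
-\Phi''(p)\sim c_\tau\alpha\Gamma(2-\alpha)p^{\alpha-2}\quad(\alpha<2),\qquad
-\Phi''(p)\sim2c_\tau\ln(1/p)\quad(\alpha=2).
\end{equation}
We have $|\Phi(pq)|\le C(1+|q|)\Phi(p)$ and $|\Phi''(pq)|\le|\Phi''(p\Re q)|$. Vitali's theorem therefore extends the limits of the ratios for $\Phi$ and $\Phi''$ from real to complex $q$.

By Eqs.~(\ref{sigma}) and (\ref{Theta}), $\bar\sigma\Theta-\Phi$ is $O(|p|^2)$ if $\alpha>1$, and $O(\epsilon(p)^2|\ln|p||)$ if $\alpha\le1$. This is $o(\Phi(|p|))$. For $\alpha\le2$ it is also $o(|p|^2|\Phi''(|p|)|)$, and Cauchy's estimate gives $\bar\sigma\Theta''(pq)\sim\Phi''(pq)$.

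For $\alpha>2$ the family $L_{\zeta,p}$ is $C^2$ up to $\Re p=0$, hence so is $\Theta$. It remains to see that $\Theta''(0)<0$, for which we use a standard identity. Let $\hat L$ be a transfer operator of a map $T$, with $\hat L1=1$ and invariant positive functional $\langle\cdot\rangle$. Suppose that $\hat L(e^{\psi_s}v_s)=v_s$, with $\psi_0=0$ and $v_0=1$. Differentiating at $s=0$ gives $\hat L(\dot\psi+\dot v)=\dot v$ and $\langle\ddot\psi+\dot\psi^2+2\dot\psi\dot v\rangle=0$. The first equation gives $\langle(\dot\psi+\dot v)\,\dot v\circ T\rangle=\langle\dot v^2\rangle$, so that
\begin{equation}
\label{variance}
-\langle\ddot\psi\rangle=\big\langle(\dot\psi+\dot v-\dot v\circ T)^2\big\rangle.
\end{equation}
Apply this to $F$ on $Y$, with the measure $\mu$ and $\psi_s=\Theta(s)\sigma-s\tau$. Here $\dot v\in BV$ is bounded, while $\dot\psi=\Theta'(0)\sigma-\tau$ is unbounded. Hence $-\bar\sigma\Theta''(0)>0$. This proves Eq.~(\ref{RV}) in all cases.

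Now $\Theta$ is concave near $0$, and $\Theta(p)/p\to\int_Y\tau\,d\mu/\bar\sigma$. This gives $\Theta'(0+)$ and the monotonicity. Lastly, $\Theta-p\Theta'=\int_0^ps|\Theta''(s)|\,ds$, and Karamata's theorem gives Eq.~(\ref{Legendre}).
\qed

The next lemma shows that $\Theta(p)$ is the pole of the generating function $G(\zeta,p)=\sum_{t\ge0}e^{-pt}Z_t(\zeta)$.

\begin{lemma}
\label{lem2}
For small $\zeta$ and $p$ with $\Re p>0$ and $\Re\zeta<\Theta(\Re p)$, the series converges absolutely and
\begin{equation}
\label{G}
G(\zeta,p)=\frac{D(\zeta,p)}{\Theta(p)-\zeta}.
\end{equation}
Here $D$ is analytic for all small $\zeta$ and $p$ with $\Re p>0$. If $p\downarrow0$ and $\theta=\Theta(p)$, then
\begin{equation}
\label{D}
D(\theta w,pq)\sim\Theta(pq)/(pq),
\end{equation}
locally uniformly in $w\in\mathbb C$ and $\Re q>0$. Moreover, $P(\Theta(p))=p$ for small $p>0$.
\end{lemma}

\proof
Put $\beta=\sum_{k<\tau}e^{\zeta S_k-pk}$. Splitting the orbit at its last entrance into $Y$ gives
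\begin{equation}
G=\int\beta h\,dx+\sum_{n\ge0}\int_Y\beta\,L_{\zeta,p}^n(L_{\zeta,p}h)\,dx.
\end{equation}
By Eq.~(\ref{branch}), the choice of $\zeta_1$, and dominated convergence, $L_{\zeta,p}h$ belongs to $BV$, is supported in $Y$, and tends to $Lh$ in $BV$ as $(\zeta,p)\to(0,0)$.

The fixed point of $L_{\Theta(\Re p),\Re p}$ is real and close to $\omega1_Y$, so it is bounded below on $Y$. Comparison with it shows that $L_{\zeta,p}^n$ decays in the supremum norm at least like $\exp\{-n[\Theta(\Re p)-\Re\zeta]\inf\sigma\}$. So the series converges, $\chi\ne1$, and $\sum L_{\zeta,p}^n=\Pi_{\zeta,p}/(1-\chi)+R_{\zeta,p}$. Here $R$ is analytic and uniformly bounded near $(0,0)$. This gives Eq.~(\ref{G}), with
\begin{equation}
D=\frac1d\int_Y\beta\,\Pi_{\zeta,p}L_{\zeta,p}h\,dx+(\Theta(p)-\zeta)\left[\int\beta h\,dx+\int_Y\beta\,R_{\zeta,p}L_{\zeta,p}h\,dx\right].
\end{equation}

Evaluate this at $(\theta w,pq)$, and let $\beta_0=(1-e^{-pq\tau})/(1-e^{-pq})$. By Eq.~(\ref{sigma}),
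\begin{equation}
|\beta_0|\le\frac Cp\min(1,p\tau),\qquad
|\beta-\beta_0|\le\frac{C\theta}p\min(1,p\tau)\,(1+\ln\tau)\,\tau^{(1+\alpha)\zeta_1}.
\end{equation}
Dominated convergence gives $\int|\beta|h\,dx=o(1/p)$ and $\int_Y|\beta-\beta_0|\,dx=o(\theta/p)$. Also $\int_Y|\beta_0|\,dx=O(\epsilon(p)/p)=O(\theta/p)$. Since $\Pi_{\zeta,p}L_{\zeta,p}h\to\omega1_Y$ uniformly, we obtain
\begin{equation}
D=\bar\sigma^{-1}\int_Y\beta_0\,d\mu+o(\theta/p)=\frac{\Phi(pq)}{\bar\sigma pq}+o(\theta/p),
\end{equation}
which is Eq.~(\ref{D}).

Finally take $h=1$. The series $G(\Theta(p),p')$ converges for $p'>p$. It tends to infinity as $p'\downarrow p$, because $D(\Theta(p),p)\ne0$. Hence $P(\Theta(p))=p$.
\qed

In particular, $P'(0+)=\Lambda_\infty$. For small $\theta=\Theta(p)$ we have the parametrization
\begin{equation}
\label{param}
\Lambda=1/\Theta'(p),\qquad I(\Lambda)=\Lambda\Theta(p)-p,\qquad P''(\theta)=|\Theta''(p)|/\Theta'(p)^3.
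\end{equation}

\subsection{Thresholds close to the typical value}
\label{near}

Let $p\to0$ and $tI(\Lambda)\to\infty$. The tail changes by a factor of order one when $S_t$ varies by $1/\theta$ or $t$ varies by $1/p$. We use these as units and put
\begin{equation}
x_0=t\Lambda\theta,\qquad r_0=tp,\qquad N=t\Lambda p^2|\Theta''(p)|,\qquad \vartheta(q)=\Theta(pq)/\theta.
\end{equation}
Then $tI=x_0-r_0$. Lemma \ref{lem1} gives $N\sim\gamma tI$ and $r_0/x_0=p\Theta'/\Theta\to\min(\alpha,1)$. So $N$, $x_0$, and $r_0$ tend to infinity, and $N=O(x_0)$. We shall prove that
\begin{equation}
\label{goal}
M_t(\Lambda)\sim e^{-tI(\Lambda)}/\sqrt{2\pi N}.
\end{equation}

{\em Position of the pole.} Taylor's formula gives, for real $y$,
\begin{equation}
\label{Taylor}
x_0[\vartheta(1+iy)-1]-iyr_0=Ny^2V_p(y),\qquad
V_p(y)=\int_0^1(1-s)\frac{\Theta''(p(1+isy))}{\Theta''(p)}\,ds.
\end{equation}
By Eq.~(\ref{RV}), $V_p(y)\to V(y)=\int_0^1(1-s)(1+isy)^{\gamma-2}ds$ uniformly on bounded sets, and $V(0)=1/2$. If $\gamma=2$, then $V$ is constant. If $\gamma<2$, writing the power as a Gamma integral gives
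\begin{equation}
\Re V(y)=\frac1{\Gamma(2-\gamma)}\int_0^\infty\frac{1-\cos xy}{y^2}\,x^{-1-\gamma}e^{-x}dx>0.
\end{equation}
Thus, on any bounded set of $y$ and for small $p$, we have $\Re V_p\ge c$ and $\Re\vartheta(1+iy)\ge1$.

{\em The double transform.} Let $T(r,x)=\Prob(\theta S_{\lfloor r/p\rfloor}>x)$ for $r,x\ge0$, and $T=0$ otherwise. For $0<\Re w<1=\Re q$, Lemma \ref{lem2} gives
\begin{equation}
\label{transform}
\iint e^{wx-qr}T(r,x)\,dx\,dr=\frac{(1-e^{-pq})G(\theta w,pq)-1}{wq}=\frac{H_p(w,q)}{q\,[\vartheta(q)-w]},
\end{equation}
where $H_p=1+[(1-e^{-pq})D(\theta w,pq)/\theta-\vartheta(q)]/w$. By Eq.~(\ref{D}), the analytic function $H_p$ tends to $1$ locally uniformly in $\Re w>0$, $\Re q>0$. Define
\begin{equation}
W(a,b)=\sqrt{2\pi N}\,e^{(x_0+a)-(r_0+b)}\,T(r_0+b,x_0+a).
\end{equation}
Equation (\ref{goal}) is the statement that $W(0,0)\to1$.

{\em Smoothed inversion.} Fix a function $g_*\ge0$ on $\mathbb R^2$, with $g_*(0,0)>0$, whose Fourier transform is smooth and compactly supported. Let $g$ be $g_*$ times any plane wave, and write
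\begin{equation}
g(a,b)=\frac1{4\pi^2}\iint\hat g(u,y)e^{iua-iyb}du\,dy,\qquad g_y(a)=\frac1{2\pi}\int\hat g(u,y)e^{iua}du.
\end{equation}
For $0<\delta<1/2$, with $w=1-\delta+iu$ and $q=1+iy$, Eq.~(\ref{transform}) gives
\begin{equation}
\label{Parseval}
\iint e^{(1-\delta)x-r}T(r,x)g(x-x_0,r-r_0)\,dx\,dr
=\frac1{4\pi^2}\iint\hat g(u,y)\,\frac{e^{-iux_0+iyr_0}H_p(w,q)}{q\,[\vartheta(q)-w]}\,du\,dy.
\end{equation}
On the support of $\hat g$, the point $\vartheta(q)$ stays in a compact subset of the right half-plane. So the quotient $[H_p(w,q)-H_p(\vartheta(q),q)]/[\vartheta(q)-w]$ and its $w$-derivative are bounded, uniformly in $p$ and $\delta$. One integration by parts in $u$ shows that replacing $H_p(w,q)$ by $H_p(\vartheta(q),q)$ in Eq.~(\ref{Parseval}) costs $O(1/x_0)$.

After this replacement, insert $1/(\vartheta-w)=\int_0^\infty e^{-(\vartheta-w)x}dx$, integrate over $u$, and set $x=x_0+a$. Then let $\delta\downarrow0$. On the left side this is justified by monotone convergence for $g=g_*$, and then by dominated convergence for every $g$. Using Eq.~(\ref{Taylor}), we find
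\begin{equation}
\iint Wg=\sqrt{\frac N{2\pi}}\int dy\,\frac{H_p(\vartheta(q),q)}q\int_{-x_0}^\infty e^{-Ny^2V_p(y)-[\vartheta(q)-1]a}\,g_y(a)\,da+O\Big(\frac{\sqrt N}{x_0}\Big).
\end{equation}
The exponential has modulus $\exp[-(1+a/x_0)Ny^2\Re V_p(y)]\le1$, and $|g_y(a)|\le C/(1+a^2)$. Hence the region $a\le-x_0/2$ contributes $O(\sqrt N/x_0)=o(1)$. In the remaining region the exponential is bounded by $e^{-cNy^2/2}$. Substituting $y=y'/\sqrt N$ and using dominated convergence, we get
\begin{equation}
\label{weak}
\iint Wg\to\frac1{\sqrt{2\pi}}\int e^{-y'^2/2}dy'\int g_0(a)\,da=\iint g.
\end{equation}

{\em Removal of the smoothing.} We use a classical device from local limit theorems \cite{Breiman}. Equation (\ref{weak}) says that the Fourier transforms of the finite measures $Wg_*\,da\,db$ converge pointwise to that of $g_*\,da\,db$. By L\'evy's continuity theorem these measures converge weakly. So the average of $W$ over any small square at the origin tends to $1$.

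Near $(r_0,x_0)$, the function $T$ is nonincreasing in $x$ and nondecreasing in $r$. Hence $W(0,0)\le e^{2\delta}W$ on $[-\delta,0]\times[0,\delta]$, and $W(0,0)\ge e^{-2\delta}W$ on $[0,\delta]\times[-\delta,0]$. Averaging and then letting $\delta\downarrow0$ gives $W(0,0)\to1$. This proves Eq.~(\ref{goal}).

\subsection{Thresholds away from the typical value}
\label{far}

Consider on $BV$ the operators $\mathcal P_\zeta v(x)=\sum_{f(y)=x}|f'(y)|^{\zeta-1}v(y)$. They satisfy $\int\mathcal P_\zeta^tv\,dx=\int e^{\zeta S_t}v\,dx$. We use two published results.
\begin{itemize}
\item The essential spectral radius of $\mathcal P_\zeta$ is at most $\lim\|e^{(\zeta-1)S_t}\|_\infty^{1/t}$ \cite{BK}. This is at most $\exp[\max(\Re\zeta-1,0)\Lmax]$.
\item Suppose that an operator preserves a total cone and that its spectral radius exceeds its essential spectral radius. Then the spectral radius is an eigenvalue, with an eigenvector in the cone and a positive dual eigenvector \cite{Nussbaum}.
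\end{itemize}

By Lemma \ref{lem2} and monotonicity, $P(\theta)>0$ for all $\theta>0$. Since $P(\theta)-(\theta-1)\Lmax$ is continuous and nonincreasing, $\theta_*>1$. For $0<\theta<\theta_*$, the essential spectral radius of $\mathcal P_{\theta+iu}$ is less than $e^{P(\theta)}$, and the spectral radius of $\mathcal P_\theta$ is at least $e^{P(\theta)}$.

Let $\eta\ge0$ and $\ell\ge0$ be the eigenvector and the dual eigenvector of $\mathcal P_\theta$. By (iii), every nonzero $v\ge0$ has an iterate with positive infimum. So $\inf\eta>0$, and $\ell(v)>0$ for such $v$. Comparing $1$ with $\eta$ shows that the eigenvalue is $e^{P(\theta)}$. It is simple, by the argument used for $L$.

Every eigenvalue of $\mathcal P_{\theta+iu}$ has modulus at most $e^{P(\theta)}$, again by comparison with $\eta$. Suppose that $\mathcal P_{\theta+iu}v=e^{P(\theta)+ib}v$, with $b$ real and $v\ne0$. Then $\mathcal P_\theta|v|\ge e^{P(\theta)}|v|$, and applying $\ell$ forces equality. So we may take $|v|=\eta$. Equality in the triangle inequality gives, for $\hat v=v/\eta\in BV$,
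\begin{equation}
e^{iu\phi}\,\hat v=e^{ib}\,\hat v\circ f
\end{equation}
off a countable set. Letting $x\to e\in E$ gives $e^{ib}=1$. Along a backward orbit $x_n\to e$, the sequence $e^{iuS_n(x_n)}=\hat v(x_0)/\hat v(x_n)$ then converges. But $S_n(x_n)\to\infty$ with increments tending to $0$, so $u=0$.

Thus $\mathcal P_\theta$ has a spectral gap, and $\mathcal P_{\theta+iu}$ has spectral radius less than $e^{P(\theta)}$ for $u\ne0$. In particular $P$ is analytic. Apply Eq.~(\ref{variance}) to $f$, with $\langle v\rangle=\ell(\eta v)/\ell(\eta)$ and $\psi_s=s\phi-P(\theta+s)+P(\theta)$. If $P''(\theta)=0$, then $\phi-P'(\theta)=\dot v\circ f-\dot v$ with $\dot v\in BV$. Letting $x\to e$ gives $P'(\theta)=0$, which is impossible because $P$ is convex and $P(\theta)>P(0)$. Hence $P''>0$.

To include the unbounded invariant density, write
\begin{equation}
Z_t(\zeta)=\sum_{n\le t}\int\mathcal P_\zeta^{t-n}h_n\,dx+\int_{\{\tau>t\}}e^{\zeta S_t}h\,dx,\qquad h_n=L(e^{\zeta\sigma}1_{\{\tau=n\}}h).
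\end{equation}
By Eqs.~(\ref{sigma}) and (\ref{branch}), $\|h_n\|$ and the last integral grow at most polynomially, locally uniformly in $\zeta$. Fix $\theta_0\in(0,\theta_*)$. Since $P(\theta_0)>0$, perturbation theory gives some $\delta>0$ such that, for complex $\zeta$ near $\theta_0$,
\begin{equation}
Z_t(\zeta)=K(\zeta)e^{tP(\zeta)}+O(e^{t[P(\theta_0)-\delta]}).
\end{equation}
Here $K$ is analytic and $K(\theta_0)=\sum_ne^{-nP(\theta_0)}\ell(h_n)\int\eta\,dx/\ell(\eta)>0$. Similarly, for each compact set of $u\ne0$ there is $\delta>0$ such that $Z_t(\theta+iu)=O(e^{t[P(\theta_0)-\delta]})$ for $\theta$ near $\theta_0$.

Now let $\theta\to\theta_0$ and $t\to\infty$, and put
\begin{equation}
W(a)=\frac{\theta\sqrt{2\pi tP''(\theta)}}{K(\theta)}\,e^{tI(\Lambda)+\theta a}\Prob(S_t>t\Lambda+a).
\end{equation}
For $g(a)=(2\pi)^{-1}\int\hat g(u)e^{iua}du$, with $\hat g$ smooth and compactly supported,
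\begin{equation}
\int Wg=\sqrt{\frac{tP''(\theta)}{2\pi}}\int\hat g(u)\,\frac{\theta}{\theta+iu}\,\frac{Z_t(\theta+iu)}{K(\theta)}\,e^{-tP(\theta)-iut\Lambda}\,du\to\hat g(0)=\int g.
\end{equation}
Indeed, $P(\theta+iu)-P(\theta)-iu\Lambda=-P''(\theta)u^2/2+O(|u|^3)$ for small $u$, and the other values of $u$ contribute an exponentially small amount. Removing the smoothing as before gives $W(0)\to1$, which is Eq.~(\ref{main}).

It remains to match the two ranges. For small $\theta=\Theta(p)$, Lemma \ref{lem2} gives
\begin{equation}
K(\theta)=\lim_{p'\downarrow p}(p'-p)G(\theta,p')=\frac{D(\theta,p)}{\Theta'(p)}\sim\frac{\theta}{p\Theta'(p)}.
\end{equation}
By Eqs.~(\ref{param}) and (\ref{Legendre}), $\kappa^2\sim\gamma(\Theta-p\Theta')/(p^2|\Theta''|)\to1$. Since $N\sim\gamma tI$, Eq.~(\ref{goal}) is Eq.~(\ref{main}). Parts (a) and (b) of Theorem \ref{thm1} are proved.

\subsection{Exponential instability}

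For $\alpha>1$, Eqs.~(\ref{Legendre}) and (\ref{param}) give $\Lambda-\Lambda_\infty\sim\Lambda_\infty^2\int_0^p|\Theta''|$ and $I\sim\Lambda_\infty p^2|\Theta''(p)|/\gamma$. With Eq.~(\ref{Phi2}), we obtain as $\delta\downarrow0$
\begin{equation}
\label{finite}
I(\Lambda_\infty+\delta)\sim c\times
\begin{cases}
\delta^2,&1<z<3/2,\\
\delta^2/\ln(1/\delta),&z=3/2,\\
\delta^{1/(2-z)},&3/2<z<2.
\end{cases}
\end{equation}
These exponents reflect the known singularity of the pressure \cite{PrS,Sarig06}. The rate is therefore quadratic only for $z<3/2$. The Gaussian prefactor $1/\sqrt{4\pi tI}$ of Ref.~\cite{PSV} must be multiplied by $\kappa(\Lambda)\sqrt{2/\gamma}$. For $z>3/2$ this correction persists even as $\Lambda\downarrow\Lambda_\infty$.

\subsection{Subexponential instability}

At $z=2$ the same equations give $\ln I(\Lambda)\sim-\bar\sigma/(c_\tau\Lambda)$ as $\Lambda\downarrow0$. From now on let $z>2$, so that $\Theta(p)\sim c_0p^\alpha$ with $c_0=c_\tau\Gamma(1-\alpha)/\bar\sigma$.

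The ADK theorem \cite{Aaronson,RZ} states that $S_t/(\langle\lambda\rangle t^\alpha)$ converges in law to a Mittag-Leffler variable $\xi_\alpha$ of mean $1$, where $\langle\lambda\rangle=1/[c_0\Gamma(1+\alpha)]$. Put
\begin{equation}
A=\frac{1-\alpha}\alpha\,\Gamma(\alpha)^{-1/(1-\alpha)},\qquad
B(\Lambda)=A\left(\frac\Lambda{\langle\lambda\rangle}\right)^{1/(1-\alpha)}=\max_{p\ge0}\,(\Lambda c_0p^\alpha-p).
\end{equation}
The function $Q(x)=\Prob(A\xi_\alpha^{1/(1-\alpha)}>x)$ is continuous and positive. It satisfies $Q(x)\sim e^{-x}/\sqrt{2\pi\alpha x}$ as $x\to\infty$ \cite{Mik,PSV}. The approximation of Ref.~\cite{PSV} is $M_t(\Lambda)\approx Q(tB(\Lambda))$. (The ratio $\Lambda/\langle\lambda\rangle$ appears inverted in the expression displayed for $B$ there. We use the value that follows from the preceding equations of that paper.) The corrected version holds for typical and rare fluctuations at once.

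\begin{corollary}
\label{cor}
For $z>2$ and $\Lambda_1<\Lambda_*$, one has $M_t(\Lambda)\sim\kappa(\Lambda)\,Q(tI(\Lambda))$ as $t\to\infty$, uniformly in $0<\Lambda\le\Lambda_1$.
\end{corollary}

\proof
Along sequences with $tI\to\infty$ this is Theorem \ref{thm1}. If $tI$ stays bounded, then $\Lambda\to0$, $\kappa\to1$, and $I\sim B$ by Eq.~(\ref{param}). The claim is then the ADK theorem.
\qed

To compare $I$ with $B$ more closely, we assume in addition:
\begin{enumerate}
\item[(iv)] $|f(x)-e|=|x-e|+a_e|x-e|^z+O(|x-e|^{z+1})$ at each $e\in E$, and $\omega$ is Lipschitz on one-sided neighborhoods of the other preimages of $E$.
\end{enumerate}
The condition on $\omega$ is automatic when all branches are onto; see Sec.~\ref{sec3}.

Under (iv), $s_{e,n}^{-1/\alpha}-s_{e,n-1}^{-1/\alpha}=a_e/\alpha+O(n^{-\alpha})$. Thus $s_{e,n}=(a_en/\alpha)^{-\alpha}[1+O(n^{-\alpha})]$, and Eq.~(\ref{tail}) improves to
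\begin{equation}
\label{tail2}
\mu(Y\cap\{\tau>n\})=c_\tau\int_n^{n+1}s^{-\alpha}ds+d_n,\qquad d_n=O(n^{-2\alpha}).
\end{equation}
Let $m=\bar\sigma^{-1}\sum_{n\ge0}d_n$ if $z<3$, and $m=0$ if $z>3$.

\begin{theorem}
\label{thm2}
Assume (i)--(iv), with $z>2$ and $z\ne3$. As $\Lambda\downarrow0$,
\begin{equation}
\label{IB}
I(\Lambda)-B(\Lambda)\sim
\begin{cases}
\dfrac{\alpha m}{1-\alpha}\,\Lambda B(\Lambda),&m\ne0,\\[3mm]
\dfrac{1+\alpha}{(1-\alpha)^3}\,\dfrac{B(\Lambda)^2}\Lambda\ln\dfrac1\Lambda,&m=0.
\end{cases}
\end{equation}
For thresholds $\Lambda=\Lambda(t)\to0$, one has $M_t(\Lambda)\sim Q(tB(\Lambda))$ if and only if
\begin{equation}
\label{window}
\Lambda=o\big(t^{-(z-2)/(2z-3)}\big)\quad(m\ne0),\qquad
\Lambda=o\big((t\ln t)^{-(z-2)/z}\big)\quad(m=0).
\end{equation}
For every fixed $\Lambda\in(0,\Lambda_*)$ outside a discrete set, $M_t(\Lambda)/Q(tB(\Lambda))$ tends to $0$ or to $\infty$ exponentially fast. For $z=3$, the second condition in Eq.~(\ref{window}) is sufficient for $M_t\sim Q(tB)$.
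\end{theorem}

The first line of Eq.~(\ref{IB}) was obtained by Arima and Jaerisch \cite{AJ} for maps with a Gibbs-Markov inducing structure. In their expansions the logarithmic term appears as an error bound. The second line shows that its coefficient depends only on $z$.

\medskip
\proof
We have $\Phi(p)=(1-e^{-p})\sum_{n\ge0}e^{-pn}\mu(Y\cap\{\tau>n\})$. For $z\ne3$, Eq.~(\ref{tail2}) therefore gives $\Phi(p)/\bar\sigma=c_0p^\alpha+mp+O(p^{2\alpha})$. By Eq.~(\ref{sigma}), $\sigma=(1+\alpha)\ln(1/p)+O(1+|\ln p\tau|)$. Since
\begin{equation}
\sum_nn^{-1-\alpha}(1+|\ln pn|)\min(1,pn)=O(p^\alpha),
\end{equation}
it follows that $\Psi(p)=(1+\alpha)\ln(1/p)\Phi(p)+O(p^\alpha)$. Substituting in Eq.~(\ref{Theta}), we get
\begin{equation}
\Delta(p):=\Theta(p)-c_0p^\alpha=mp+(1+\alpha)c_0^2\,p^{2\alpha}\ln(1/p)+O(p^{2\alpha}).
\end{equation}

The maximum defining $B$ is attained at $p_0=(\alpha c_0\Lambda)^{1/(1-\alpha)}=\alpha B/(1-\alpha)$. The maximum $I$ of $\Lambda\Theta(p)-p$ is attained at the point $p_1$ with $\Lambda\Theta'(p_1)=1$, and $p_1\sim p_0$ by Lemma \ref{lem1}. Evaluating each function at the maximizer of the other gives
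\begin{equation}
\Lambda\Delta(p_0)\le I-B\le\Lambda\Delta(p_1).
\end{equation}
So $I-B\sim\Lambda\Delta(p_0)$. This is Eq.~(\ref{IB}), because $\Lambda c_0p_0^\alpha=B/(1-\alpha)$ and $\ln p_0\sim\ln\Lambda/(1-\alpha)$.

If $\Lambda\to0$, then $I\sim B$ and $\kappa\to1$. Corollary \ref{cor} and the properties of $Q$ give $M_t/Q(tB)\sim e^{-t(I-B)}$, whether $tB$ is bounded or not. The ratio thus tends to $1$ exactly when $t(I-B)\to0$. By Eq.~(\ref{IB}), $|I-B|$ is of order $\Lambda^{(2z-3)/(z-2)}$ in the first case and $\Lambda^{z/(z-2)}\ln(1/\Lambda)$ in the second. This gives Eq.~(\ref{window}).

On $(0,\Lambda_*)$ the function $I-B$ is analytic and not identically zero. Its zeros are therefore isolated, and Theorem \ref{thm1} gives the statement for fixed thresholds. For $z=3$, the same computation gives $\Delta(p)=O(p\ln(1/p))$ and $I-B=O(\Lambda^3\ln(1/\Lambda))$.
\qed

\section{Maps with full branches}
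\label{sec3}

The two examples of Ref.~\cite{PSV} have branches that are onto. We first prove Theorem \ref{thm1}(c) for all such maps. Here $E\subset\{0,1\}$ and $Y$ is an interval. A word $w$ of $n$ branches defines an inverse branch of $f^n$ on $[0,1]$, also written $w$. Put $S_w(x)=S_n(w(x))$ and $\bar S(w)=\sup S_w$.

On a branch of $F$ we have $\sigma'/F'=\sum_{k<\tau}(\phi'/F')\circ f^k$. By (ii), (\ref{sn}), and (\ref{sigma}), a point of $U_e$ with $\tau=n$ contributes $O(n^{-\alpha(z-2)-1-\alpha})=O(n^{-2})$ to this sum. A point of $Y$ contributes $O(1)$. So $\sigma'/F'$ is bounded. Since $\inf|F'|>1$,
\begin{equation}
\label{dist}
|S_w'|\le C\quad\mbox{on $Y$, uniformly in $w$.}
\end{equation}

The backward orbit of a point $x\in U_e$ stays in $U_e$ for some steps and can leave it only by entering $Y$. The terms of $S_w(x)$ from the first stage decrease as $x$ moves toward $e$. The sum of the other terms has bounded derivative, by Eq.~(\ref{dist}). Hence $S_w\ge\bar S(w)-C$ on $Y$.

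Choose two different words $j_1,j_2$, of the same length $l$, whose images lie in $Y$. For $j\in\{j_1,j_2\}$ and any words $w,w'$,
\begin{equation}
\label{glue}
\bar S(wjw')\ge\bar S(w)+\bar S(w')-C,\qquad \bar S(ww')\le\bar S(w)+\bar S(w').
\end{equation}
Let $\theta>1$ and $u_n=\sum_{|w|=n}e^{(\theta-1)\bar S(w)}$. A change of variables gives $u_n\asymp\int e^{\theta S_n}dx$. Equation (\ref{glue}) gives $u_{n+l+n'}\ge cu_nu_{n'}$, so $u_n\le Ce^{nP(\theta)}$ by Fekete's lemma.

By subadditivity, for $n=kl$ there is a word of length $n$ with $\bar S\ge n\Lmax$. Replace one of its $k$ blocks of length $l$ by a word $j_1$ or $j_2$ that differs from that block. This produces $k$ distinct words, each with $\bar S\ge n\Lmax-C$ by Eq.~(\ref{glue}). Therefore
\begin{equation}
c\,k\,e^{n(\theta-1)\Lmax}\le u_n\le Ce^{nP(\theta)}
\end{equation}
for every $k$, which forces $P(\theta)>(\theta-1)\Lmax$. So $\theta_*=\infty$. Since $P'\le\Lmax$, it follows that $\Lambda_*=\Lmax$, and Theorem \ref{thm1} is proved.

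For $z>2$, Eq.~(\ref{dist}) also gives the Lipschitz condition in (iv). The logarithms of the functions $\mathcal P_0^n1=\sum_we^{-S_w}$ are uniformly Lipschitz on $Y$. By pointwise dual ergodicity \cite{RZ}, suitable multiples of the sums $\sum_{k<n}\mathcal P_0^k1$ converge almost everywhere to $\omega$. So $\ln\omega$ is Lipschitz on $Y$.

Theorems \ref{thm1} and \ref{thm2} thus apply, with $\Lambda_*=\Lmax$, to the modified Bernoulli map. Its branches are $x+2^{z-1}x^z$ on $[0,1/2]$ and $x-2^{z-1}(1-x)^z$ on $(1/2,1]$. They also apply to the Thaler map \cite{Thaler},
\begin{equation}
f(x)=\left[x^{2-z}+(1+x)^{2-z}-1\right]^{-1/(z-2)}\bmod1,\qquad \omega(x)=x^{1-z}+(1+x)^{1-z},
\end{equation}
for which $f(x)=x+x^z+O(x^{z+1})$ at the origin.

For the Thaler map with $2<z<3$, the constant $m$ can be computed. It does not depend on the normalization of $\mu$. By invariance, $\mu(Y\cap\{\tau>k\})=\mu([s_k,s_{k-1}])$ for $k\ge1$. Hence
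\begin{equation}
\sum_{k\le n}\mu(Y\cap\{\tau>k\})=\mu([s_n,1])=\frac{s_n^{2-z}+(1+s_n)^{2-z}-1-2^{2-z}}{z-2}.
\end{equation}
Since $s_n^{2-z}=(n/\alpha)^{1-\alpha}+O(n^{1-2\alpha})$ and $\alpha>1/2$, the constant term gives
\begin{equation}
m=-\frac{2^{2-z}}{(z-2)\int_0^1\omega\ln f'\,dx}<0.
\end{equation}

Beyond the window (\ref{window}), and for small $\Lambda$, the Mittag-Leffler tail is therefore too small for $2<z<3$ and too large for $z>3$. Consider the two values of $z$ used for this map in Ref.~\cite{PSV}. For $z=26/11$, typical exponents have order $t^{-4/15}$, and the approximation is accurate precisely for $\Lambda=o(t^{-4/19})$. For $z=22/7$, they have order $t^{-8/15}$, and it is accurate precisely for $\Lambda=o((t\ln t)^{-4/11})$.

\section{Final remarks}
\label{sec4}

Our results confirm the form $e^{-ct}/\sqrt t$ proposed in Ref.~\cite{PSV} for fixed thresholds in $(\Lambda_\infty,\Lambda_*)$, but with different constants. They do not support the view that the upper tail is insensitive to the regime. Near $\Lambda_\infty$ the rate vanishes with exponent $1/(2-z)$ for $3/2<z<2$, faster than any power at $z=2$, and with exponent $(z-1)/(z-2)$ for $z>2$. Throughout this range, the prefactor $1/\sqrt{2\pi\alpha tI}$ also records $z$. The upper tail has no bearing on the conjecture of Ref.~\cite{AM}, which concerns the lower tail.

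Some cases remain open. For maps with branches that are not onto, we have not proved that $\Lambda_*=\Lmax$, and we say nothing about thresholds at or above $\Lambda_*$. For $z=3$ we have shown only that the window (\ref{window}) is sufficient. Maps with infinitely many branches or with unbounded slope, such as the Pikovsky map discussed in Refs.~\cite{AM,PSV}, lie outside our class. For them $\ln|f'|$ is unbounded, and a few very expanding steps may compete with the mechanism described here.

\end{document}
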